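\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\1}{\mathbf{1}}

\title{Gaussian consensus processes and a single random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Gaussian consensus process of Crane and Volkov, individuals repeatedly move their vector-valued opinions towards the mean and add Gaussian noise scaled by the empirical covariance. Crane and Volkov used the theory of random matrix products to determine exactly when consensus is reached. We give a short elementary proof of their theorem. Along any fixed direction the logarithm of the spread of the opinions is a random walk, and all three regimes follow from the classical limit theorems for this walk. A small addition shows that at criticality the opinions tend to infinity almost surely in each fixed direction, which answers a question of Crane and Volkov.
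\end{abstract}

\section{Introduction}

In this paper we revisit the discrete-time \emph{Gaussian consensus process}, introduced by Crane and Volkov~\cite{CV} under the name Model~A. Their main theorem says that the sign of an explicit constant $\lambda_1$ decides whether the opinions converge to a common limit. Their proof, the only one we know of, represents the process by a product of i.i.d.\ random matrices and applies results of Guivarc'h and Raugi~\cite{GR} to the singular value decomposition of that product. We prove the theorem using only the strong law of large numbers, the central limit theorem, Kolmogorov's zero-one law and the first Borel--Cantelli lemma.

The random walk on which our proof rests is not new. Cohen and Newman~\cite{CN} observed that suitably isotropic random matrices multiply the length of a vector by i.i.d.\ factors. For Model~A the walk appears in~\cite[Lemma~6]{CV}, where it is derived from the matrix representation and used for the critical case. A special case of the model, in which a Gaussian law is repeatedly refitted to its own samples, is studied in machine learning as an example of \emph{model collapse}; see Shumailov et al.~\cite{Shumailov}. For that case Suresh et al.~\cite{STK} work directly with scalar recursions for the mean and variance, as we do below.

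\subsection{The model}

There are $N\ge2$ individuals. At time $t=0,1,2,\dots$, individual $i$ holds an opinion $X_i(t)$, which is a row vector in $\R^d$. The empirical mean and covariance are
$$
\mu(t)=\frac1N\sum_{i=1}^N X_i(t),\qquad
\Cov(t)=\frac1N\sum_{i=1}^N \bigl(X_i(t)-\mu(t)\bigr)^T\bigl(X_i(t)-\mu(t)\bigr).
$$
Fix $\alpha>0$ and $\beta\in[0,1)$, and put $\rho=\alpha(1-\beta)^2$. Let $\F_t$ be the $\sigma$-algebra generated by all opinions up to time $t$. Given $\F_{t-1}$, the vectors $X_1(t),\dots,X_N(t)$ are independent, and
\begin{equation}\label{E: model}
X_i(t)\sim\mathcal N\bigl(\beta X_i(t-1)+(1-\beta)\mu(t-1),\ \rho\,\Cov(t-1)\bigr).
\end{equation}
The initial opinions may be random. As in~\cite{CV}, we assume that $\Cov(0)$ is almost surely positive definite.

\subsection{Results about Model~A}

Let $\psi=\Gamma'/\Gamma$ be the digamma function. For $m>0$ and $x\in\mathbb C$, set
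\begin{equation}\label{E: phi}
\phi_m(x):=e^{-x}\sum_{j=0}^\infty\frac{x^j}{j!}\,\psi(m+j)
=\psi(m)+\int_0^1\frac{(1-e^{-xs})(1-s)^{m-1}}{s}\,\mathrm ds .
\end{equation}
Lemma~\ref{L: phi} in the Appendix shows that $\phi_m$ is entire and that the two expressions agree.

\begin{theorem}[Phase transition; {\cite[Theorem~1]{CV}}]\label{t1}
Let $z=N\beta^2/(2\rho)$ and
$$
\lambda_1=\frac12\left[\phi_{\frac{N-1}2}(z)+\log\frac{2\rho}N\right].
$$
For $\beta>0$ this equals $\log\beta+\frac12\bigl[\phi_{\frac{N-1}2}(z)-\log z\bigr]$, since $2\rho/N=\beta^2/z$.
\begin{enumerate}
\item[(i)] If $\lambda_1<0$, then almost surely $X_1(t),\dots,X_N(t)$ converge to a common random limit $\mu_\infty\in\R^d$.
\item[(ii)] If $\lambda_1=0$, then almost surely $\mu(t)$ and every $X_i(t)$ diverge; indeed, each of these sequences is unbounded.
\item[(iii)] If $\lambda_1>0$, then for each deterministic $u\in\R^d\setminus\{0\}$, almost surely $|u\cdot\mu(t)|\to\infty$ and $|u\cdot X_i(t)|\to\infty$ for every $i$.
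\end{enumerate}
\end{theorem}

Our second result settles the problem posed in Remark~3 and Section~1.5 of~\cite{CV}. It is not needed for Theorem~\ref{t1}.

\begin{theorem}[The critical case]\label{t2}
The conclusion of Theorem~\ref{t1}(iii) also holds when $\lambda_1=0$.
\end{theorem}

\subsection{Comparison with the original proof}

In~\cite{CV}, parts (i) and (iii) rest on the convergence of the singular value decomposition of the matrix product. This requires strong irreducibility and contraction in every exterior power, and integrability of the log-determinant. For part (iii) one must also show that the limiting frame is in general position with respect to $u$.

We avoid all of these steps by projecting onto $u$ at the outset. The conditional variance of $u\cdot X_i(t)$ is then given exactly by the random walk. A single inequality, \eqref{E: lower} below, yields both (ii) and (iii), for the mean and the individuals together.

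We retain two ideas from~\cite{CV}: the Poisson mixture that evaluates $\lambda_1$, and the combination of a Gaussian density bound with Borel--Cantelli. The matrix theory in~\cite{CV} also gives the lower Lyapunov exponents and the asymptotic alignment of different topics. Those are separate theorems, which we do not treat.

\section{Analysis of Model~A}

We write $\sigma=\sqrt{\rho/N}$, and $|\cdot|$ denotes the Euclidean norm. If $W$ is a real Gaussian variable with any mean and with standard deviation $\tau>0$, its density is at most $1/(2\tau)$, so
\begin{equation}\label{E: small ball}
\P(|W|\le\varepsilon)\le\varepsilon/\tau\qquad\text{for all }\varepsilon>0 .
\end{equation}

\subsection{Reduction to a random walk}

Fix $u\in\R^d\setminus\{0\}$. Let $\1=(1,\dots,1)\in\R^N$, and let $\Pi$ be the orthogonal projection onto the hyperplane $\1^\perp$. Define
$$
x(t)=\bigl(u\cdot X_i(t)\bigr)_{i=1}^N,\qquad \nu(t)=u\cdot\mu(t),\qquad
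y(t)=\Pi x(t)=x(t)-\nu(t)\1,\qquad r(t)=|y(t)| .
$$
Then $u\,\Cov(t)\,u^T=r(t)^2/N$, and in particular $r(0)>0$ almost surely. By~\eqref{E: model}, given $\F_{t-1}$ the coordinates of $x(t)$ are independent Gaussians with means $\nu(t-1)+\beta y_i(t-1)$ and variance $\sigma^2r(t-1)^2$. If $r(t-1)>0$, then $x(t)$ has a conditional density on $\R^N$, and so $r(t)>0$ almost surely. By induction, we may therefore define $g(t)$ for all $t\ge1$ by
\begin{equation}\label{E: x}
x(t)=\nu(t-1)\1+\beta y(t-1)+\sigma r(t-1)g(t).
\end{equation}
The vector $g(t)$ is standard Gaussian in $\R^N$, is $\F_t$-measurable, and is independent of $\F_{t-1}$. Let $\eta(t)\sim\mathcal N(0,1/N)$ be the average of its coordinates. Averaging~\eqref{E: x} and applying $\Pi$ to it give, respectively,
\begin{align}
\nu(t)&=\nu(t-1)+\sigma r(t-1)\,\eta(t),\label{E: nu}\\
y(t)&=\beta y(t-1)+\sigma r(t-1)\,\Pi g(t).\label{E: y}
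\end{align}

\begin{lemma}\label{L: walk}
The process $S(t)=\log\bigl(r(t)/r(0)\bigr)$ is a random walk. Its i.i.d.\ steps are distributed as $\xi=\log|\beta e_1+\sigma Z|$, where $Z$ is standard Gaussian in $\R^{N-1}$ and $e_1=(1,0,\dots,0)$.
\end{lemma}

\begin{proof}
By~\eqref{E: y}, $r(t)/r(t-1)=|\beta v+\sigma\Pi g(t)|$, where $v=y(t-1)/r(t-1)$ is an $\F_{t-1}$-measurable unit vector in $\1^\perp$. The vector $\Pi g(t)$ is standard Gaussian in this $(N-1)$-dimensional space and is independent of $\F_{t-1}$. By rotation invariance, the conditional law of $S(t)-S(t-1)$ given $\F_{t-1}$ is the law of $\xi$, whatever the value of $v$.
\end{proof}

\begin{lemma}\label{L: drift}
The variable $\xi$ has finite positive variance, and $\E\,\xi=\lambda_1$.
\end{lemma}

\begin{proof}
We have $\xi\le\beta+\sigma|Z|$, and by~\eqref{E: small ball},
$\P(\xi\le-a)\le\P(|\beta+\sigma Z_1|\le e^{-a})\le e^{-a}/\sigma$.
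Hence $\E\,\xi^2<\infty$, and clearly $\xi$ is not constant.

Put $m=(N-1)/2$ and $Q=\frac12|Z+(\beta/\sigma)e_1|^2$, so that $2\xi=\log(2\rho/N)+\log Q$. Since $\beta^2/(2\sigma^2)=z$, Gaussian integration gives, for $s\ge0$,
$$
\E\,e^{-sQ}=(1+s)^{-m}e^{-zs/(1+s)}=e^{-z}\sum_{j=0}^\infty\frac{z^j}{j!}\,(1+s)^{-(m+j)} .
$$
Thus $Q$ is a mixture of $\mathrm{Gamma}(m+j)$ variables with $\mathrm{Poisson}(z)$ weights. The logarithm of a $\mathrm{Gamma}(a)$ variable has mean $\Gamma'(a)/\Gamma(a)=\psi(a)$, so $\E\log Q=\phi_m(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

\begin{proof}
By Lemmas~\ref{L: walk} and~\ref{L: drift} and the strong law, $S(t)/t\to\lambda_1$ almost surely.

Suppose that $\lambda_1<0$. Then $r(t)\to0$ exponentially fast, almost surely. Since $\P(|\eta(t)|>t)\le t^{-2}$, almost surely $|\eta(t)|\le t$ for all large $t$. The increments in~\eqref{E: nu} are therefore absolutely summable, and $\nu(t)$ converges. As $|x_i(t)-\nu(t)|\le r(t)$, every $x_i(t)$ has the same limit. Taking for $u$ each of the $d$ coordinate vectors proves~(i).

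Now let $w$ be any one of the sequences $x_1,\dots,x_N,\nu$. By~\eqref{E: x} and~\eqref{E: nu}, given $\F_{t-1}$ the variable $w(t)$ is Gaussian with standard deviation at least $\sigma r(t-1)/\sqrt N$. So~\eqref{E: small ball} gives
$$
\P\bigl(|w(t)|\le r(t-1)/t^2\bigr)\le\frac{\sqrt N}{\sigma t^2}.
$$
By Borel--Cantelli, almost surely
\begin{equation}\label{E: lower}
\log|w(t)|\ \ge\ \log r(0)+S(t-1)-2\log t\qquad\text{for all large }t .
\end{equation}

If $\lambda_1>0$, the right-hand side tends to infinity, which proves~(iii).

If $\lambda_1=0$, the central limit theorem gives
$$
\P\bigl(S(t)\ge\sqrt t\text{ infinitely often}\bigr)\ \ge\ \lim_{t\to\infty}\P\bigl(S(t)\ge\sqrt t\,\bigr)>0 .
$$
By Kolmogorov's zero-one law, $\limsup S(t)/\sqrt t\ge1$ almost surely. Then~\eqref{E: lower} shows that $w$ is unbounded, which proves~(ii).
\end{proof}

\begin{remark}
Crane and Volkov also identify $\lambda_1$ as the maximal Lyapunov exponent of $P(t)=M(t)\cdots M(1)$. Here $M(t)=\beta I+\sigma G(t)$, and the $G(t)$ are independent $(N-1)\times(N-1)$ matrices of i.i.d.\ standard Gaussians. This too follows from Lemma~\ref{L: drift}, by the argument of~\cite{CN}. For any unit vector $v$, the length $|M(t)v|$ has the law of $e^\xi$. So for each basis vector $e_j$, the process $\log|P(t)e_j|$ is a random walk with drift $\lambda_1$. Since $\max_j|P(t)e_j|\le\|P(t)\|\le\sqrt{N}\max_j|P(t)e_j|$, we get $t^{-1}\log\|P(t)\|\to\lambda_1$ almost surely.
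\end{remark}

\subsection{Proof of Theorem~\ref{t2}}

The plan is to replace $S$ in~\eqref{E: lower} by its running maximum $S^*(t)=\max_{0\le k\le t}S(k)$. The comparison of sums such as $\sum_k r(k-1)\eta(k)$ with a running maximum is familiar from work on divergent perpetuities; see~\cite{HW,IPS}. We need only a crude bound on the growth of $S^*$, which we prove directly. Much sharper results are due to Hirsch~\cite{Hirsch} and to Klass and Zhang~\cite{KZ}.

\begin{lemma}\label{L: max}
If $S$ is a random walk whose steps have mean zero and finite positive variance, then $S^*(t)/\log t\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $t_j=2^{3^j}$, so that $t_{j+1}=t_j^3$. The events $E_j=\{S(t_{j+1})-S(t_j)\ge2t_j\}$ are independent. Since $t_j=o(\sqrt{t_{j+1}-t_j})$, the central limit theorem gives $\P(E_j)\to\frac12$. For large $k$, the probability that none of $E_k,\dots,E_{2k-1}$ occurs is thus at most $(2/3)^k$. By Borel--Cantelli and the strong law, almost surely for every large $k$ there is $j\in[k,2k)$ such that $E_j$ occurs and $S(t_j)\ge-t_j$. Then $S^*(t_{2k})\ge S(t_{j+1})\ge t_j\ge t_k$. For $t_{2k}\le t<t_{2k+2}$ we obtain $S^*(t)/\log t\ge2^{3^k}/3^{2k+2}$, which tends to infinity with $k$.
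\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\mathcal G$ be generated by $\F_0$ and all the vectors $\Pi g(t)$, $t\ge1$. By~\eqref{E: y} and induction, every $y(t)$ and $r(t)$ is $\mathcal G$-measurable. The $g(t)$ are i.i.d.\ and independent of $\F_0$, and the orthogonal components $\eta(t)\1$ and $\Pi g(t)$ of $g(t)$ are independent. Hence the i.i.d.\ sequence $(\eta(t))_{t\ge1}$ is independent of $\mathcal G$. By~\eqref{E: nu},
$$
\nu(t)=\nu(0)+\sigma\sum_{k=1}^t r(k-1)\,\eta(k),\qquad x_i(t)=\nu(t)+y_i(t).
$$
So if $w$ is any of $x_1,\dots,x_N,\nu$, then given $\mathcal G$ the variable $w(t)$ is Gaussian with variance
$$
\frac{\sigma^2}N\sum_{k<t}r(k)^2\ \ge\ \frac{\sigma^2}N\max_{k<t}r(k)^2 .
$$
Now~\eqref{E: small ball} gives $\P\bigl(|w(t)|\le\max_{k<t}r(k)/t^2\bigr)\le\sqrt N/(\sigma t^2)$. By Borel--Cantelli, almost surely
$$
\log|w(t)|\ \ge\ \log r(0)+S^*(t-1)-2\log t\qquad\text{for all large }t .
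$$
When $\lambda_1=0$, the right-hand side tends to infinity by Lemma~\ref{L: max}.
\end{proof}

\section{Appendix}

The following identity is part of~\cite[Lemma~13]{CV}, where it is obtained by differentiating $\phi_m$ and iterating a recurrence. It also follows from a geometric sum.

\begin{lemma}\label{L: phi}
For $m>0$, the series in~\eqref{E: phi} defines an entire function, and the second equality in~\eqref{E: phi} holds for all $x\in\mathbb C$.
\end{lemma}

\begin{proof}
Since $\psi(a+1)-\psi(a)=1/a=\int_0^1(1-s)^{a-1}\,\mathrm ds$, for each integer $j\ge0$ we have
$$
\psi(m+j)-\psi(m)=\sum_{\ell=0}^{j-1}\frac1{m+\ell}=\int_0^1\frac{1-(1-s)^j}{s}\,(1-s)^{m-1}\,\mathrm ds .
$$
The integrand is non-negative and the integral is at most $j/m$. So the series in~\eqref{E: phi} converges locally uniformly, and we may multiply by $e^{-x}x^j/j!$ and sum over $j$ under the integral sign. The result follows from $e^{-x}\sum_{j\ge0}\frac{x^j}{j!}\bigl(1-(1-s)^j\bigr)=1-e^{-xs}$.
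\end{proof}

\end{document}
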